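# Halo ratio of colliding Feshbach molecular Bose-Einstein condensates with multiple scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** The halo ratio of $^6\mathrm{Li}_2$ condensates split into two momentum components has been observed to collapse onto a function of one scattering factor $\gamma$, whose form was left open. We study this function in a kinetic theory that follows scattered molecules with exact two-body kinematics. For clouds elongated along the collision axis, we obtain it in closed form at arbitrary $\gamma$, with an explicit error bound for the full Boltzmann equation. For every Thomas-Fermi ellipsoid, we find the exact $\gamma^2$ term. It changes sign with the aspect ratio, so no single curve describes all traps. Finally, keeping all condensate-condensate and condensate-halo collisions, we prove that the unscattered fraction decays exponentially in $\gamma$ and give the exact rate. Depletion alone gives only $(\ln\gamma)/\gamma$.

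## I. Introduction

When two momentum components of a Bose-Einstein condensate cross, elastic collisions transfer particles into a scattering halo. The halo population measures the collision rate, and it limits the number of particles that stay coherent after a lattice or Bragg pulse [1–4]. First-order collision theory describes this population well when it is small [3].

Larger populations have mostly been treated numerically. Band *et al.* included the depletion of the colliding packets [1]. Monte Carlo solutions of the Boltzmann equation show that rescattering matters once several percent of the particles have collided [5]. Multiple collisions have been observed in halos [6,7] and in condensate avalanches [8]. On the mathematical side, Qi recently proved local-in-time well-posedness of the Boltzmann equation for arbitrarily cold colliding clouds [9].

Chen *et al.* [10] reached the strongly scattering regime with Feshbach molecules. They found that the halo ratio $P_{\rm sc}$ follows one curve $f(\gamma)$ for different scattering lengths and particle numbers, where $\gamma$ is the first-order prediction for $P_{\rm sc}$. They simulated rate equations with a diffusing halo, but did not determine $f$.

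In this work, we derive $f$ analytically in three regimes: thin clouds at any $\gamma$, any ellipsoid at small $\gamma$, and any ellipsoid at large $\gamma$. The first two results hold for the full nonlinear Boltzmann equation. The third holds for the collision channels retained in Ref. [10], treated with exact kinematics.

Section II defines the model, and Sec. III carries perturbation theory to second order. Section IV presents the results, and Sec. V concludes. The longer proofs are in the Appendices.

## II. Kinetic description

### A. Collision geometry

A Thomas-Fermi condensate of $N_0$ molecules with peak density $n_c$ is split equally into components of velocity $\pm ue$, where $e$ is a unit vector and $u=2\hbar k/m$. Let $R_e$ be the cloud radius along $e$. We measure lengths in $R_e$, speeds in $u$, and densities in $n_c$. The initial density and the coupling are

$$
n_0(x)=(1-x\cdot \mathsf Mx)_+,\qquad \alpha=\sigma n_cR_e, \tag{1}
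$$

where $\mathsf M$ is positive definite, $e\cdot\mathsf Me=1$, and $\sigma=8\pi a_s^2$.

We write $\Omega$ for the closed ellipsoid occupied by the cloud and $N=\int n_0$. Its longest semi-axis is $L$, and $\lambda$ is its largest distance from the central axis along $e$. For a spheroid elongated along $e$, $L=1$ and $\lambda$ is the aspect ratio. The column density seen from $x$ in a unit direction $a$ is

$$
A_a(x)=\int_0^\infty n_0(x+sa)\,ds. \tag{2}
$$

As in the rate equations of Ref. [10], collisions are classical and isotropic, with constant $\sigma$. We neglect mean-field forces, Bose stimulation, and collisions during the lattice pulses.

### B. Kinetic equations

We separate the cold beams from the scattered particles, as in the theory of strong shocks [11]. We label molecules by their collision histories, in the manner of Wild's expansion [12].

A history is either $\pm$, an uncollided molecule with $v_\pm=\pm e$, or a triple $H=(I,J,\omega)$. The triple describes a molecule leaving a collision between histories $I$ and $J$ with velocity

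$$
v_H=\tfrac12(v_I+v_J)+\tfrac12|v_I-v_J|\,\omega,\qquad |\omega|=1. \tag{3}
$$

The symbol $\int dH$ sums over discrete labels and averages over every $\omega$. Let $|H|$ be the number of entries $\pm$ in $H$. Energy conservation gives $|v_H|^2\le |H|$. The densities obey

$$
(\partial_t+v_H\cdot\nabla)g_H=\alpha B_{IJ}\,g_Ig_J-\alpha\nu_Hg_H,\qquad
\nu_H=\int B_{HJ'}\,g_{J'}\,dJ'. \tag{4}
$$

The condensate densities $n_\pm\equiv g_\pm$ have no gain term and start from $n_0/2$. All other densities start from zero. We consider two choices of $B$.

- In the **full model**, $B_{IJ}=|v_I-v_J|$. Then $\int g_H\,\delta(v-v_H)\,dH$ solves the hard-sphere Boltzmann equation.
- In the **reduced model**, $B_{IJ}$ is set to zero when both partners are in the halo. These are the collision channels of Eqs. (5) and (6) of Ref. [10].

The halo consists of all molecules that have collided. By inversion symmetry,

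$$
1-P_{\rm sc}=\frac1N\int n_0\,e^{-\alpha\Phi_\alpha}\,dx,\qquad
\Phi_\alpha(x)=\int_0^\infty\nu_+(x+te,t)\,dt. \tag{5}
$$

Appendix A shows that the reduced model has a unique nonnegative continuous solution for all times and all $\alpha$. The same holds for the full model when

$$
4\pi\alpha\lambda\,(2+\sqrt\pi L\alpha)<1. \tag{6}
$$

This condition covers every shape at small $\alpha$, and every $\alpha$ for a thin enough cloud.

## III. Perturbation theory to second order

Each line parallel to $e$ carries a column $\frac43\zeta^3$, where $0\le\zeta\le1$ is the half-length of its chord. The area element is proportional to $\zeta\,d\zeta$. Hence

$$
\frac1N\int n_0A_e^{\,j}\,dx=\frac{5\,(4/3)^j}{(j+1)(3j+5)}. \tag{7}
$$

To first order, $\alpha\Phi_\alpha=\alpha A_e/2$. Defining $\gamma$ as the first-order halo ratio, we obtain

$$
\gamma=\frac{5}{24}\alpha=\frac{25}{8}\,\frac{a_s^2N_0R_e}{\bar R^3}, \tag{8}
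$$

where $\bar R$ is the geometric mean radius. Equation (4) of Ref. [10] has the same scaling with a different constant prefactor, which rescales the $\gamma$ axis.

At second order there are two effects. The estimates (A4) and (A5) show that all others contribute $O(\alpha^3)$ in both models.

The first effect is depletion. A $-$ molecule starting at $x+se$ has been attenuated by $\frac\alpha2\int_0^s n_0(x+s'e)\,ds'$ when it meets the $+$ molecule starting at $x$. The optical depth of the latter is therefore $\alpha A_e/2-\alpha^2A_e^2/8$. Its scattering probability is $\alpha A_e/2-\alpha^2A_e^2/4$.

The second effect is rescattering. In the frame of the $+$ component, primary collisions create $\alpha n_0A_e/2$ halo molecules per unit volume. They move along $-a$, where $a=(e-\omega)/|e-\omega|$. The identity $\omega\cdot e=1-2(a\cdot e)^2$ shows that $a$ has the angular density $(a\cdot e)_+/\pi$. We denote its average by $\langle\cdot\rangle$. Each such molecule strikes the $+$ component with probability $\alpha A_{-a}/2$, and the $-$ component suffers the same total loss.

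Adding the two effects and using Eq. (7) gives

$$
\boxed{P_{\rm sc}=\gamma+\frac{256}{165}\,(2\mathcal R-1)\,\gamma^2+O(\gamma^3)},\qquad
\mathcal R=\frac{\int n_0A_e\langle A_{-a}\rangle\,dx}{\int n_0A_e^2\,dx}. \tag{9}
$$

This holds for every fixed ellipsoid in both models.

## IV. Results and analysis

### A. The halo ratio of elongated clouds

If the halo never collides again, Eq. (4) reduces to $(\partial_t\pm e\cdot\nabla)n^0_\pm=-2\alpha n^0_+n^0_-$. This system belongs to a classical solvable family [13]. Direct substitution verifies the solution

$$
n_\pm^0(x,t)=\frac{n_0(x\mp te)/2}{1+\frac\alpha2\int_{-t}^{t}n_0(x+se)\,ds}. \tag{10}
$$

A $+$ molecule starting at $x$ survives with probability $(1+\alpha A_e/2)^{-1}$. Integrating over the cloud, with $b=(16\gamma/5)^{1/3}$, gives the halo ratio

$$
\begin{aligned}
f_0(\gamma)&=1-\frac5{b^3}\int_0^1\zeta\ln(1+b^3\zeta^3)\,d\zeta\\
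&=1-\frac5{b^3}\bigg\{\frac12\ln(1+b^3)-\frac34+\frac1{4b^2}\ln\frac{1-b+b^2}{(1+b)^2}
+\frac{\sqrt3}{2b^2}\Big[\arctan\frac{2b-1}{\sqrt3}+\frac\pi6\Big]\bigg\}.
\end{aligned} \tag{11}
$$

At large $\gamma$, $1-f_0\sim\frac{25}{32}(\ln\gamma)/\gamma$.

We now bound the effect of all further collisions. Let $S_\pm\ge0$ be the rate per unit volume at which the halo removes $\pm$ molecules. The differences $d_\pm=n_\pm-n_\pm^0$ satisfy

$$
(\partial_t\pm e\cdot\nabla)d_\pm=-2\alpha(n_-d_++n_+^0d_-)-S_\pm .
$$

Multiply by $\operatorname{sgn}d_\pm$, add, and integrate. The terms proportional to $\alpha$ have a nonpositive sum, so

$$
\frac{d}{dt}\int(|d_+|+|d_-|)\,dx\le\int(S_++S_-)\,dx .
$$

By Eqs. (A5) and (A6), the time integral of the right side is at most $N\sqrt\pi L\alpha\cdot2\pi\alpha\lambda$. Under condition (6), both models therefore satisfy

$$
\boxed{|P_{\rm sc}-f_0(\gamma)|\le 2\pi^{3/2}L\lambda\,(24\gamma/5)^2}. \tag{12}
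$$

Thus $f_0$ is the exact halo ratio of the Boltzmann equation in the thin-cloud limit, at every $\gamma$.

### B. The extent of universality

Equation (4) depends only on $\alpha$ and on the shape of the cloud relative to $e$. In the Thomas-Fermi regime, this shape is fixed by the trap and the lattice direction. Data taken in one apparatus must therefore collapse, within the model, onto a function of $\gamma\propto(a_s^8N_0^3)^{1/5}$. This accounts for the observation of Ref. [10].

Different shapes give different functions, even at equal $\gamma$. Let $\ell(a)=(a\cdot\mathsf Ma)^{-1/2}$ and $c_a=\ell(a)\,a\cdot\mathsf Me$. Appendix B shows that

$$
\mathcal R=\langle \ell(a)\,G(c_a)\rangle,\qquad G(c)=\frac34E(c)-\frac{33c+2c^3}{140}. \tag{13}
$$

The function $E$ is defined exactly in Eq. (B2). It satisfies $E(1)=1$ and

$$
\Big|E(c)-p_0\Big[1+\frac4{225}(6c^2-1)\Big]\Big|<6.6\times10^{-4},\qquad
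p_0=\frac{32}{21}\Big(\frac{256}{105\pi}\Big)^2. \tag{14}
$$

For a spheroid with symmetry axis $e$, substituting $a\cdot e=c/\sqrt{c^2+\lambda^2(1-c^2)}$ gives

$$
\mathcal R=2\lambda^2\int_0^1\frac{c\,G(c)\,dc}{[c^2+\lambda^2(1-c^2)]^{3/2}}. \tag{15}
$$

The weight multiplying $G$ has total mass $2\lambda/(1+\lambda)$. As $\lambda\to\infty$, it concentrates at $c=1$, where $G=1/2$. For a sphere, $\mathcal R=\frac34p_0(1+\frac8{225})-\frac{57}{350}$ to within $5\times10^{-4}$. We obtain the following values.

| Shape | $\mathcal R$ | Coefficient of $\gamma^2$ |
|---|---|---|
| Needle, $\lambda\to0$ | $0$ | $-256/165$ |
| Sphere, $\lambda=1$ | $0.550\pm0.001$ | $0.155\pm0.002$ |
| Pancake, $\lambda\to\infty$ | $1$ | $+256/165$ |

By continuity, the coefficient takes every value between $-256/165$ and $256/165$. **There is therefore no shape-independent relation $P_{\rm sc}=f(\gamma)$.** This differs from the aspect-ratio dependence at fixed particle number in Ref. [1], because $\gamma$ already accounts for the axial column density.

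For a sphere, rescattering almost cancels depletion at this order. Agreement with first-order theory therefore need not mean that secondary collisions are rare.

### C. The strongly scattering regime

We now fix any ellipsoid and let $\gamma\to\infty$ in the reduced model. The interior of the cloud turns into halo before it can move appreciably.

This conversion is described by the homogeneous solution $h_H(s)$ of Eq. (4), with $n_0\equiv1$, $\alpha=1$, and time $s$. Every term of that system contains a factor $h_+=h_-$, so it becomes linear in the variable $\int_0^sh_+$. Its final state $h_H^\infty$ is a probability distribution with no parameters. Define

$$
\Phi(x)=\int_{|H|\ge2}h_H^\infty\,A_{a_H}(x)\,dH,\qquad a_H=\frac{e-v_H}{|e-v_H|}. \tag{16}
$$

Appendix C proves that

$$
\boxed{\lim_{\gamma\to\infty}\frac{\ln(1-P_{\rm sc})}{\gamma}=-\kappa,\qquad
\kappa=\frac{24}{5}\min_{x\in\Omega}\Phi(x)>0}. \tag{17}
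$$

The positivity of $\kappa$ has a kinematic origin. Under depletion alone, molecules at the leading edge have almost nothing ahead of them and escape. Primary halo molecules cannot catch up, since $v\cdot e\le1$ for them. A second collision, however, can give $v\cdot e>1$. These molecules overtake the leading edge, so every survivor faces an optical depth proportional to $\gamma$.

Rescattering thus changes the law of saturation from $(\ln\gamma)/\gamma$ to $e^{-\kappa\gamma+o(\gamma)}$. In particular, the large-$\gamma$ tail of $f_0$ does not describe any cloud of fixed shape in this model.

## V. Conclusion

We have obtained the halo ratio in closed form for thin clouds, Eqs. (11) and (12), and through second order for all ellipsoids, Eqs. (9) and (13). Both results hold for the full Boltzmann equation. They show that the observed collapse is a property of a given geometry. With condensate-condensate and condensate-halo collisions, the approach to complete scattering is exponential, with the rate in Eq. (17).

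We have not proved an exponential law with halo-halo collisions, evaluated $\kappa$ numerically, or found a closed form at intermediate $\gamma$ for a general shape. We also make no fit to the data of Ref. [10]. There $2ka_s$ ranges from about $0.5$ to $1.6$, so a quantitative comparison would need an energy-dependent cross section, as well as the effects omitted in Sec. II A.

## Appendix A: Construction of the solution

Integrating Eq. (4) along trajectories expresses $g_H$ as an integral over its $|H|-1$ collision times:

$$
g_H(x,t)=\int\prod_{\rm collisions}(\alpha B\,dt_i)\prod_{j=1}^{|H|}\frac{n_0(y_j)}2\,
\exp\Big(-\alpha\sum_{\rm branches}\int\nu\,dt\Big). \tag{A1}
$$

The $y_j$ are the initial positions found by tracing the history backward. Dropping the exponential gives an upper bound $\bar g_H$ for any nonnegative solution. Let $w_H=\sup\bar g_H$ over space and over $0\le t\le T$.

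**Existence and uniqueness.** Suppose $\int|H|^2w_H\,dH<\infty$. Regard Eq. (A1) as a map in which the input densities determine $\nu$. For two inputs between $0$ and $\bar g$, set

$$
\Delta(t)=\int|H|^{1/2}\sup_x|g_H-g'_H|\,dH .
$$

On any branch of $H$, the rates differ by at most $2|H|^{1/2}\Delta$. At most $|H|$ branches coexist. The outputs therefore differ by at most

$$
2\alpha|H|^{3/2}w_H\int_0^t\Delta(s)\,ds. \tag{A2}
$$

Hence $\Delta_{\rm out}(t)\le C\int_0^t\Delta_{\rm in}$, and Picard iteration gives a unique continuous solution on $[0,T]$.

**Reduced model.** Only chains contribute, in which every collision has a partner $\pm$. Chains with $|H|=q\ge2$ have total measure at most $4^{q-1}$. Their collision times are totally ordered, and the collision that forms a history of size $j$ has $B\le\sqrt{2j}$. If $n_0\le\hat n$ within distance $\sqrt q\,t$ of $x$, then

$$
\int_{|H|=q}\bar g_H(x,t)\,dH\le\hat n\sqrt q\,\frac{(3\hat n\alpha t)^{q-1}}{\sqrt{(q-1)!}}. \tag{A3}
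$$

The underlying estimate is uniform over the chains, so with $\hat n=1$ it also bounds $w_H$. All moments in $q$ converge, for every $\alpha$ and $T$.

**Full model.** We adapt the Gaussian bound of Illner and Shinbrot [14] and show by induction that

$$
\bar g_H\le W_H\,e^{-|x-v_Ht|^2/L^2},\qquad W_\pm=\tfrac12 .
$$

The vectors $v_H-v_I$ and $v_H-v_J$ are orthogonal, and their sum $p$ has length $|v_I-v_J|$. Thus

$$
|x+(v_H-v_I)s|^2+|x+(v_H-v_J)s|^2=|x|^2+|x+ps|^2 .
$$

Integrating the gain term over $s$ gives $W_H=\alpha c_HW_IW_J$ with $c_H\le\sqrt\pi L$, and $c_H=0$ if $v_I=v_J$. There are at most $4^{q-1}$ binary trees with $q$ leaves, so

$$
\int_{|H|=q}W_H\,dH\le(4\sqrt\pi L\alpha)^{q-1}. \tag{A4}
$$

Along any straight trajectory, we also have

$$
\int_0^\infty|v-v_J|\,g_J(x+vt,t)\,dt\le\sqrt\pi L\,W_J. \tag{A5}
$$

For small $\alpha$, these bounds give $g_H=\bar g_H[1-O(|H|\alpha)]$. They also show that histories with $|H|\ge3$ contribute $O(\alpha^3)$ to $\alpha\Phi_\alpha$, as used in Sec. III.

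Thin clouds admit a better bound. If $I$ or $J$ is $\pm$, the collision occurs within distance $\lambda$ of the axis. The outgoing trajectory spends at most a time $2\lambda/|v_H^\perp|$ there, so we may take $c_H\le2\lambda|v_I-v_J|/|v_H^\perp|$.

To average this over $\omega$, write

$$
\frac1{|v^\perp|}=\frac12\int_0^{2\pi}\delta(v\cdot m_\varphi)\,d\varphi,
$$

where $m_\varphi$ runs over the unit vectors perpendicular to $e$. By Eq. (3), each $v_H\cdot m_\varphi$ is uniform on an interval of length $|v_I-v_J|$. The average of $c_H$ is therefore at most $2\pi\lambda$.

Set $\beta=2\pi\alpha\lambda$ and $Z_q=\int_{2\le|H|\le q}W_H\,dH$. Then

$$
Z_{q+1}\le\beta(\tfrac12+2Z_q)+\sqrt\pi L\alpha Z_q^2 .
$$

Under condition (6), induction gives

$$
\int_{|H|\ge2}W_H\,dH\le2\pi\alpha\lambda. \tag{A6}
$$

Since condition (6) is strict, the induction still closes if $W_\pm$ is multiplied by some $\theta>1$. Hence $\int\theta^{|H|}W_H\,dH<\infty$, which proves global existence and uniqueness. The same bounds apply to the reduced model, whose $B$ is smaller.

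## Appendix B: The rescattering factor

The map $\xi=\mathsf M^{1/2}x$ takes $\Omega$ to the unit ball. It takes $e$ and $a$ to directions $\tilde e$ and $\tilde a$ with cosine $c=c_a$, and $A_a=\ell(a)\tilde A_{\tilde a}$. This gives $\mathcal R=\langle\ell\,G\rangle$, with

$$
G=\int n\,\tilde A_{\tilde e}\tilde A_{-\tilde a}\Big/\int n\,\tilde A_{\tilde e}^2,\qquad n=1-|\xi|^2 .
$$

Slice the ball parallel to both directions. Numerator and denominator both scale as the tenth power of the slice radius, so it suffices to use the unit disc. With coordinates $z$ along $\tilde a$ and $y$ across it,

$$
\tilde A_{\pm\tilde a}=\tfrac23(1-y^2)^{3/2}\mp z\,(n+\tfrac23z^2). \tag{B1}
$$

Products of an even and an odd part integrate to zero. Integration in polar coordinates gives the product of the two odd parts as

$$
\pi\Big[\frac c{40}+\frac c{60}+\frac{6c+4c^3}{1440}\Big]=\frac{\pi(33c+2c^3)}{720}.
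$$

The normalized weight $n$ on the disc is the projection of the uniform measure on the sphere $S^5$. The product of the even parts is therefore $\frac{7\pi}{48}E(c)$, where

$$
E(c)=\frac{32}{21}\,\mathbb E_{S^5}\big[(1-y_1^2)^{3/2}(1-y_2^2)^{3/2}\big]. \tag{B2}
$$

Here $y_1,y_2$ are the components along two unit vectors with cosine $c$, and $E(1)=1$. The denominator of $G$ is $7\pi/48+7\pi/144=7\pi/36$. This proves Eq. (13).

Expanding $(1-y^2)^{3/2}$ in zonal harmonics on $S^5$ gives

$$
E(c)=\sum_{m\ \rm even}p_m\,\frac{C_m^{(2)}(c)}{C_m^{(2)}(1)},\qquad p_m\ge0,\quad\sum_m p_m=1,
$$

where the Gegenbauer ratios have modulus at most one. The required averages are

$$
\mathbb E(1-y^2)^{3/2}=\frac{256}{105\pi},\quad
\mathbb E\big[(1-y^2)^{3/2}(6y^2-1)\big]=-\frac{256}{315\pi},\quad
\mathbb E(6y^2-1)^2=\frac54 .
$$

They give $p_0$ as in Eq. (14) and $p_2=4p_0/45$. The remaining weight is $1-49p_0/45<6.6\times10^{-4}$, which proves Eq. (14).

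## Appendix C: Proof of the exponential law

We work in the reduced model. Let $\Lambda$ be a Lipschitz constant of $n_0$. Positive constants $c,C$ depend only on the ellipsoid.

**1. The homogeneous solution.** Conservation of number and momentum gives

$$
\nu_+\ge\int(1-e\cdot v_J)\,h_J\,dJ=1 .
$$

Hence $h_\pm(s)\le e^{-s}/2$. Every collision time in Eq. (A1) carries a factor $h_\pm$, whose integral is at most $1/2$. The bound (A3) with $\hat n=\alpha t=1$ therefore dominates $h_H(s)$ for all $s$. It follows that $h_H(s)\to h_H^\infty$ with a summable majorant, and $\int h_H^\infty\,dH=1$.

Every halo history has finite total attenuation. Thus $h_H(s)>0$ for $0<s\le\infty$ whenever all its collision rates are nonzero. In particular, $h_{(+,-,\omega)}(s)\ge4c_0>0$ for all $\omega$ and $s\ge1$, with a constant $c_0$.

For $H=((+,-,\omega),+,\omega')$, the direction of $v_H-e$ ranges over the open hemisphere around $\omega-e$. As $\omega$ varies, these hemispheres cover every direction except $e$. So every nonempty open set of directions $a_H$ has positive weight. From each $x\in\Omega$, such a set of directions points into the interior. Since $\Phi$ is continuous, $\min_\Omega\Phi>0$.

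**2. Local comparison.** Fix $K$, $q$, and $\eta>0$. We claim that, whenever $\alpha n_0(x)^2$ exceeds a threshold depending on these numbers,

$$
\Big|\frac{g_H(x,t)}{n_0(x)}-h_H\big(\alpha n_0(x)t\big)\Big|\le\eta
\qquad\text{for }\ \alpha n_0(x)t\le K,\ \ |H|\le q. \tag{C1}
$$

Move $x$ to the origin. Rescale densities by $n_0(x)$, and lengths and times by $1/[\alpha n_0(x)]$. The coupling becomes one. The initial density equals one at the origin and has Lipschitz constant $\epsilon=\Lambda/[\alpha n_0(x)^2]$.

Consider the cone $|x'|\le V(K-t')$ with $\epsilon VK\le1$. There Eq. (A3) applies to histories of size $j$ with $\hat n=2+\epsilon K\sqrt j$. Because $j^{j/2}/\sqrt{j!}\le e^{j/2}$, the resulting series converges uniformly when $\epsilon K^2\le1/20$. The tail $\int_{|H|>V^2}|H|^{1/2}(g_H+h_H)\,dH$ is thus bounded by some $r_V\to0$, independently of $\epsilon$.

Histories with $|H|\le V^2$ stay in the cone when traced backward. Define $\Delta$ as in Appendix A for $g-h$, restricted to these histories and to the cone. The argument leading to Eq. (A2) gives

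$$
|g_H-h_H|\le w_H\Big[|H|\epsilon VK+2|H|^{3/2}\int_0^{t'}(\Delta+r_V)\,ds\Big],
$$

with $w_H$ evaluated at $\hat n=2$. Gronwall's inequality yields $\Delta\le C_K(\epsilon VK+r_V)$. Choosing $V$ large and then $\epsilon$ small in the displayed inequality proves Eq. (C1).

**3. A bound valid up to the edge.** For all $y$, $t$, and $\alpha$, we show that

$$
n_\pm(y\pm te,t)\le C\,n_0(y)\exp\big[-c\,\alpha\,n_0(y)\min\{t,n_0(y)\}\big]. \tag{C2}
$$

Put $\rho=n_0(y)$, $r=\rho/(4\Lambda)$, and $\tau=K_0/(\alpha\rho)$, with $K_0\ge2$ fixed below. On the ball $|x-y|\le2r$, we have $\rho/2\le n_0\le3\rho/2$. If $\alpha\rho^2$ is large enough, then $\tau\le r$. Equation (C1) then gives, on this ball at time $\tau$,

$$
n_\pm\le\rho\,e^{-K_0/2},\qquad g_\omega\equiv g_{(+,-,\omega)}\ge c_0\rho .
$$

Consider the cone $t\ge\tau$, $|x-y|\le2r-t$. Trajectories of unit speed stay in it when traced back to time $\tau$. As long as $g_\omega\ge c_0\rho/2$ there for all $\omega$, we have $\nu_\pm\ge c_0\rho/2$, because $|\omega\mp e|$ has mean $4/3$. Consequently,

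$$
n_\pm\le\rho\,e^{-K_0/2}e^{-c_0\alpha\rho(t-\tau)/2}.
$$

The attenuation exponent of $g_\omega$ is then at most $8e^{-K_0/2}/c_0$. Fix $K_0$ so that this is at most $1/2$. Then $g_\omega\ge e^{-1/2}c_0\rho>c_0\rho/2$, and by continuity the assumed lower bound never fails.

This proves Eq. (C2) for $\tau\le t\le r$. Later times follow because $n_\pm$ decreases along its trajectory. The cases of $t\le\tau$ and of bounded $\alpha\rho^2$ follow by enlarging $C$.

**4. Attenuation of molecules from the interior.** Fix $0<\delta<1$ and $K,V\ge1$. Consider a halo molecule of speed at most $V$, located at time $t_1=K/\alpha$ at a point with $n_0\ge\delta$. Set

$$
t_0=\frac\delta2\min\Big\{1,\frac1{\Lambda(V+1)}\Big\},
$$

and take $\alpha$ large enough that $t_1<t_0$.

Until $t_0$, its position in the frame of either component has $n_0\ge\delta/2$. By Eq. (C2), its attenuation exponent on $[t_1,t_0]$ is at most $C_1e^{-c\delta K}$, where $C_1$ depends only on $\delta$, $V$, and the ellipsoid.

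After $t_0$, we have $\min\{t,n_0\}\ge t_0n_0$. Each component then contributes at most

$$
C\alpha\int n_0\,e^{-ct_0\alpha n_0^2}\,ds
$$

along a straight chord on which $\max n_0\ge\delta/2$. Concavity gives $|dn_0/ds|\ge\delta/(8L)$ wherever $0<n_0\le\delta/4$. Changing variables to $n_0$ bounds that part independently of $\alpha$. The rest is at most $2CL\alpha\,e^{-ct_0\alpha\delta^2/16}$.

The total attenuation exponent $\mathcal A$ of all such molecules is therefore bounded uniformly in $\alpha$.

**5. Lower bound on $\Phi_\alpha$.** Keep only these molecules in $\nu_+$. One that reaches $x+te$ at time $t$ was at $x+t_1e+sa_H$ at time $t_1$, where $s=|e-v_H|(t-t_1)$. By Eq. (C1), uniformly in $x\in\Omega$ as $\alpha\to\infty$,

$$
\int_0^T\nu_+(x+te,t)\,dt\ge e^{-\mathcal A}\,\Psi(x)-o(1), \tag{C3}
$$

where

$$
\Psi(x)=\int_{2\le|H|\le V^2}dH\int_0^{|e-v_H|T}\big[(n_0-\delta)_+\,h_H(Kn_0)\big](x+sa_H)\,ds .
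$$

First take $V^2=3$, $K=1$, and any $T>0$. The function $\Psi$ is continuous and increases as $\delta$ decreases. By step 1, it is positive at each $x\in\Omega$ for small enough $\delta$. Compactness gives one $\delta$ for which $\min_\Omega\Psi>0$. Hence, for every $T>0$ and all large $\alpha$,

$$
n_\pm(x,t)\le e^{-c_T\alpha}\qquad(t\ge T), \tag{C4}
$$

with $c_T>0$.

Now return to arbitrary $\delta$, $V$, and $K$. Equation (C4) with $T=t_0$ shows that the attenuation after $t_0$ tends to zero. Thus $\mathcal A\le C_1e^{-c\delta K}+o(1)$. Use this in Eq. (C3) with $T=\infty$. Let $\alpha\to\infty$, then $K\to\infty$, and finally $\delta\to0$ and $V\to\infty$. The last three limits are uniform in $x$, by step 1 and the bound $2L$ on chord lengths. We obtain

$$
\liminf_{\alpha\to\infty}\ \inf_\Omega\Phi_\alpha\ge\min_\Omega\Phi. \tag{C5}
$$

**6. Upper bound on averages of $\Phi_\alpha$.** Let $\phi$ be a continuous probability density with compact support in the interior of $\Omega$. The integral $\int\phi\,\Phi_\alpha$ is the total path length of all molecules in the frame of the $+$ component, weighted by $\phi$. One straight flight contributes at most $C_\phi=2L\sup\phi$.

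By Eq. (A3), times before $t_1=K/\alpha$ contribute $O(1/\alpha)$. Every later collision removes at least one condensate molecule and starts two flights. Extending all flights to infinity therefore gives

$$
\int\phi\,\Phi_\alpha\le o(1)+\int_{|H|\ge2}\!dH\int dy\;g_H(y,t_1)\int_0^\infty\!\phi(y-t_1e-sa_H)\,ds
+3C_\phi\int(n_++n_-)(y,t_1)\,dy .
$$

By Eq. (C1), $g_H(y,t_1)\to n_0(y)\,h_H(Kn_0(y))$ almost everywhere. Equation (A3) supplies an integrable majorant, since $g_H(\cdot,t_1)$ vanishes beyond distance $|H|^{1/2}t_1$ from $\Omega$. The upper limit of the last term is at most $3C_\phi\int n_0e^{-Kn_0}$. Letting $\alpha\to\infty$ and then $K\to\infty$, we find

$$
\limsup_{\alpha\to\infty}\int\phi\,\Phi_\alpha\le\int\phi\,\Phi. \tag{C6}
$$

**7. The rate.** On the support of $\phi$, we have $n_0/N\ge c_\phi\phi$ for some $c_\phi>0$. Equation (5) and Jensen's inequality give

$$
c_\phi\exp\Big(-\alpha\int\phi\,\Phi_\alpha\Big)\le1-P_{\rm sc}\le\exp\big(-\alpha\inf_\Omega\Phi_\alpha\big).
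$$

Apply Eqs. (C5) and (C6), and concentrate $\phi$ near a minimizer of $\Phi$. With $\alpha=24\gamma/5$, this proves Eq. (17). ∎
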